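# LARGE DEVIATIONS FOR CRITICAL CLUSTERS OF THE METRIC GRAPH GAUSSIAN FREE FIELD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a large deviation principle for the density profiles of the critical clusters of the Gaussian free field on the metric graph of $\mathbb Z^d$, $d=3,4,5$. It holds at all speeds, from the edge of typical behavior up to clusters that fill a positive fraction of space. The rate function is the Dirichlet energy of a family of mutually disjoint profiles. As an application, we find the exact leading exponential order of the upper tail for the volume of the $k$-th largest cluster in a large domain, and the shape of an atypically large cluster. The main step shows that distinct large clusters cannot interpenetrate, except at a super-exponential cost.

## 0. Introduction

The sign clusters of the Gaussian free field on the metric graph of $\mathbb Z^d$ form one of the few critical percolation models that are well understood in dimension three, see [3], [8], [9], [17]. Below the upper critical dimension $6$, the largest cluster in a box of side $N$ typically contains of order $N^{(d+2)/2}$ vertices. This was predicted in [21] and proved in [4], [11]. The present work determines how unlikely it is that one or several clusters are much larger than this, and what they look like when this happens.

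Throughout, $d\in\{3,4,5\}$. The metric graph $\widetilde{\mathbb Z}^d\subset\mathbb R^d$ is the union of the unit segments joining neighbors in $\mathbb Z^d$. Let $\Delta u(x)=\sum_{y\sim x}(u(y)-u(x))$, let $g=(-\Delta)^{-1}$, and set $g_0=g(0,0)$. Under $\mathbb P$, the field $\varphi$ is centered Gaussian with covariance $g$ on $\mathbb Z^d$, and is interpolated along the edges by independent standard Brownian bridges. A *cluster* is a connected component of $\{\varphi\ne0\}$ that contains a vertex. When we count or sum over the points of a cluster, only its vertices are involved.

The size of the deviations is set by a positive sequence $h_N$ such that

$$h_N\equiv1\ \text{ or }\ h_N\to0,\qquad\text{and}\qquad a_N:=h_N^2N^{d-2}\to\infty. \tag{0.1}$$

The last condition means that $h_NN^d\gg N^{(d+2)/2}$. The *profile* of a cluster $C$ is

$$\mu_{N,C}=\frac1{h_NN^d}\sum_{x\in C}\delta_{x/N}. \tag{0.2}$$

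It belongs to the space $M_+$ of Radon measures on $\mathbb R^d$, which carries the vague topology. With $\theta(t)=\mathbb E[\operatorname{sgn}(\varphi_0+t)]$, we define

$$\Theta(t)=\lim_N\frac{\theta(h_Nt)}{h_N}=\begin{cases}\theta(t),&\text{if }h_N\equiv1,\\ \sqrt{2/(\pi g_0)}\;t,&\text{if }h_N\to0.\end{cases} \tag{0.3}$$

This function is odd, Lipschitz and strictly increasing. Let $\dot H^1$ be the space of $f\in L^{2d/(d-2)}(\mathbb R^d)$ such that $\mathcal E(f)=\frac12\int|\nabla f|^2<\infty$. We call $f_1,\dots,f_k\in\dot H^1$ *segregated* if they are non-negative and $f_if_j=0$ a.e. for $i\ne j$. The rate function on $M_+^k$ is

$$J_k(\mu_1,\dots,\mu_k)=\begin{cases}\sum_i\mathcal E(f_i),&\text{if }\mu_i=\Theta(f_i)\,dy\text{ with }f_1,\dots,f_k\text{ segregated},\\+\infty,&\text{otherwise.}\end{cases} \tag{0.4}$$

For $\Gamma\subseteq M_+^k$, let $E_N(\Gamma)$ be the event that there are $k$ distinct clusters whose profiles form an element of $\Gamma$. Our main result, Theorem 5.4, states that $J_k$ has compact level sets and that, for $F$ closed and $O$ open in $M_+^k$,

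$$\limsup_N\frac1{a_N}\log\mathbb P[E_N(F)]\le-\inf_FJ_k,\qquad \liminf_N\frac1{a_N}\log\mathbb P[E_N(O)]\ge-\inf_OJ_k. \tag{0.5}$$

Our application concerns volumes. Let $D\subset\mathbb R^d$ be compact, with positive volume and Lebesgue-negligible boundary. Let $M_{N,k}$ be the $k$-th largest of the numbers $|C\cap ND|$. We show in Theorem 6.1 that whenever $N^{(d+2)/2}\ll V_N\ll N^d$,

$$\lim_N\frac{N^{d+2}}{V_N^2}\log\mathbb P[M_{N,k}\ge V_N]=-\frac{\pi g_0}4\,\lambda_k(D), \tag{0.6}$$

where $\lambda_k(D)$ is the value of an optimal partition problem, see (6.2). The constant is explicit for $k=1$. For instance, when $D$ is the Euclidean unit ball of $\mathbb R^3$,

$$\mathbb P[M_{N,1}\ge t_NN^{5/2}]=\exp\Big\{-\Big(\frac{15\,g_0}{32}+o(1)\Big)t_N^2\Big\},\qquad\text{for }1\ll t_N\ll\sqrt N. \tag{0.7}$$

Theorem 6.1 also treats volumes of order $N^d$. Theorem 6.2 shows that, conditionally on $M_{N,1}\ge V_N$, the density of the largest cluster is asymptotically proportional to the Newtonian potential of $D$.

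The closest earlier results are the volume estimates of [4], [11], and the recent work of Zhang [22]. The latter studies the tails of the largest cluster in connection with the universal tightness inequality of [14], and uses random interlacements to produce large clusters. For critical Bernoulli percolation in the plane, the upper tail of the largest cluster is known up to constants in the exponent [15]. To our knowledge, neither the constants in (0.6) nor a large deviation principle for the critical clusters were known. Large deviations at speed $N^{d-2}$ for local functionals of the free field go back to Bolthausen and Deuschel [2]. The size of a cluster is not such a functional, and the difficulty is to decide which cluster carries a given excess of the field.

Given $|\varphi|$, the signs of the clusters are independent and fair. One can therefore recover the profile of a cluster by comparing the field before and after that cluster is flipped. The proof rests on the fact that *such flips do not change the absolute value of the macroscopic profile of the field*, see Corollary 4.3. This forces large clusters to be segregated. It also prevents a macroscopic excess from being shared among many small clusters.

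To prove this fact, we represent the square of an exponentially tilted field as a loop soup together with a Poisson cloud of about $a_N$ paths. This is a form of the isomorphism theorems of Dynkin [12] and Lupu [17], with the parity structure familiar from random currents, see also [1], [18]. In dimension at most five, a typical path picks up a loop cluster of large capacity near its starting point. A positive density of such clusters is opaque to Brownian motion, as in the crushed ice problem [19]. Hence two families of paths cannot share a region without being connected. Clusters of large capacity also serve as obstacles in the one-arm estimates of [10]. We further use Talagrand's transport inequality, and a discrete compactness estimate of Li and Sznitman [16].

Section 1 gathers the results that we quote and two capacity estimates. Section 2 describes the macroscopic profile of the field after a change of measure. Section 3 contains the representation by paths, and Section 4 proves segregation. The large deviation principle is established in Section 5 and applied to volumes in Section 6.

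The letters $c,c'$ stand for positive constants whose values may vary, whereas $c_0,c_1,\dots$ are fixed. They depend only on $d$ unless we say otherwise. We mostly write $h$ and $a$ for $h_N$ and $a_N$.

## 1. Some facts about sign clusters and capacities

This section recalls the known properties of the clusters that enter the proof, and derives two lemmas from them.

We write $B(x,r)$ for the closed ball in the supremum norm, and $C(x)$ for the cluster of $x\in\mathbb Z^d$. One has $c(1+|x-y|)^{2-d}\le g(x,y)\le c'(1+|x-y|)^{2-d}$. For finite $S\subset\mathbb Z^d$, the inverse of $\operatorname{cap}(S)$ is the minimum of $\sum_{x,y}\rho(x)g(x,y)\rho(y)$ over probability measures $\rho$ on $S$. The capacity of a cluster is that of its vertex set. It is comparable to the capacity of the cluster as a subset of the metric graph.

The next three facts are due to Lupu [17].

**(1.1)** The clusters are a.s. bounded. Given $|\varphi|$, their signs $\sigma_C$ are independent and uniform on $\{-1,1\}$.

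**(1.2)** $\mathbb P[y\in C(x)]=\frac2\pi\arcsin(g(x,y)/g_0)\le g(x,y)/g_0$.

**(1.3)** The field $\varphi^2/2$ can be realized as the occupation field of a Poisson process of loops on $\widetilde{\mathbb Z}^d$ (the loop soup of intensity $\frac12$). The components of $\{\varphi\ne0\}$ are then the clusters of loops.

By Drewitz, Prévost and Rodriguez [8], [9],

$$c\,t^{-1/2}\le\mathbb P[\operatorname{cap}(C(0))\ge t]\le c'\,t^{-1/2},\qquad t\ge1. \tag{1.4}$$

By Cai and Ding [3], for $d\le5$ and $1\le r\le s$,

$$\mathbb P[\text{a cluster meets both }B(0,r)\text{ and }B(0,s)^c]\le c\,(r/s)^{(d-2)/2}. \tag{1.5}$$

The restriction $d\le 5$ is used only through (1.5).

**Lemma 1.1.** *For large $s$, with probability at least $c_0$, the loops contained in $B(0,s)$ have a cluster of capacity at least $c_1s^{d-2}$.*

*Proof.* Let $A_x$ be the event that $\operatorname{cap}(C(x))\ge c_1s^{d-2}$ and $C(x)\subseteq B(x,s/2)$. By (1.4) and (1.5), we can fix $c_1$ so small that $\mathbb P[A_x]\ge cs^{-(d-2)/2}$ for large $s$.

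Let $H_x^\pm$ be the event that $\pm\varphi_x>0$ and $\operatorname{cap}(C(x))\ge c_1s^{d-2}$. Then $H_x^+$ is increasing in $\varphi$ and $H_x^-$ is decreasing. By (1.1), the FKG inequality for $\varphi$, and (1.4),

$$\mathbb P[A_x\cap A_y,\ y\notin C(x)]\le4\,\mathbb P[H_x^+\cap H_y^-]\le4\,\mathbb P[H_x^+]\,\mathbb P[H_y^-]\le cs^{2-d}.$$

Together with (1.2), this shows that $Y=\sum_{x\in B(0,s/2)}1_{A_x}$ satisfies $\mathbb E[Y]\ge cs^{(d+2)/2}$ and $\mathbb E[Y^2]\le c's^{d+2}$. Hence $\mathbb P[Y>0]\ge c_0$. A cluster contained in $B(0,s)$ is also a cluster of the loops contained in $B(0,s)$. ∎

We denote by $P_x$ the law of Brownian motion $X$ on $\widetilde{\mathbb Z}^d$ started at $x$. The successive distinct vertices that it visits form a simple random walk. Let $H_S$ be its entrance time in $S$, and $T_{x,\rho}$ the time of its first visit to a vertex outside $B(x,\rho)$. The following lemma is a version of Wiener's test.

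**Lemma 1.2** ($\kappa>0$, $S\subseteq\mathbb Z^d$, $x\in\mathbb Z^d$). *Assume that $\operatorname{cap}(S\cap B(x,s))\ge\kappa s^{d-2}$ for $t$ distinct values $s\ge1$ of the form $2^{-l}\rho$, $l\ge0$. Then*

$$P_x[T_{x,\rho}<H_S]\le c'(\kappa)\,e^{-c(\kappa)t}. \tag{1.6}$$

*Proof.* For such a value $s$, put $S'=S\cap B(x,s)$. The probability of hitting $S'$ is at least $cs^{2-d}\operatorname{cap}(S')$ from any vertex of $B(x,s+1)$. It is at most $c'(Ms)^{2-d}\operatorname{cap}(S')$ from any vertex outside $B(x,Ms)$, when $M\ge 2$. So, for a large $M=M(d)$, the motion started at a vertex of $B(x,s+1)$ hits $S'$ before $T_{x,Ms}$ with probability at least $c\kappa$.

Select at least $ct-c'$ of the values $s$, all smaller than $\rho/M$ and with successive ratios at least $M$. The claim follows from the strong Markov property at the times $T_{x,Ms}$. ∎

## 2. Profiles of the field under a change of measure

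We show here that a change of measure of cost $e^{O(a)}$ acts macroscopically as a shift of the field by a function of finite energy. The connectivity of clusters plays no role in this section.

Let $\mathcal D_l$ be the collection of cubes $2^{-l}(z+[0,1)^d)$, $z\in\mathbb Z^d$, and let $\mathcal D=\bigcup_{l\ge0}\mathcal D_l$. For a function $u$ on $\mathbb Z^d$ and $Q\in\mathcal D$, we set

$$[u](Q)=\frac1{hN^d}\sum_{x\in NQ\cap\mathbb Z^d}u(x). \tag{2.1}$$

A sequence of random fields $\psi=\psi_N$ on $\widetilde{\mathbb Z}^d$ is called *$K$-admissible* if the law of $\psi_N$ has a density at most $e^{(K+o(1))a}$ with respect to $\mathbb P$. It is *admissible* if this holds for some $K<\infty$. Events with $\mathbb P$-probability at most $e^{-(K+1)a}$ have vanishing probability for a $K$-admissible sequence. All statements below also apply along subsequences.

**Proposition 2.1.** *Let $\psi$ be $K$-admissible. Then $\big([\psi](Q),[\operatorname{sgn}\psi](Q)\big)_{Q\in\mathcal D}$ is tight for the product topology. Each of its limits in law has the form*

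$$\Big(\int_Qf,\ \int_Q\Theta(f)\Big)_{Q\in\mathcal D},\qquad\text{with }f\in\dot H^1\text{ random and }E[\mathcal E(f)]\le K. \tag{2.2}$$

We refer to $f$ as a *limit profile* of $\psi$. Finitely many admissible sequences defined on a common space have joint limit profiles along a subsequence.

*Proof.* Since $-\Delta\le4d$, we can write $\varphi=\zeta+\xi$ on $\mathbb Z^d$. Here the $\xi_x$ are i.i.d. centered Gaussian with variance $1/(8d)$, and $\zeta$ is an independent centered Gaussian field whose covariance is at most $g$ as a quadratic form. The function $F(t)=\mathbb E[\operatorname{sgn}(t+\xi_0)]$ is Lipschitz, and $\mathbb E[F(\zeta_0+t)]=\theta(t)$. By H\"oeffding's inequality conditionally on $\zeta$, and a Gaussian tail bound, for $\delta>0$ and large $N$,

$$\mathbb P\big[|[\operatorname{sgn}\varphi](Q)-[F(\zeta)](Q)|>\delta\big]+\mathbb P\big[|[\xi](Q)|>\delta\big]\le4e^{-c(Q)\delta^2N^2a}.$$

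We give the pair $(\zeta,\xi)$ the law obtained by weighting with the density of $\psi$. By the last display, it suffices to prove the claim for $([\zeta](Q),[F(\zeta)](Q))_Q$ under this law.

The new law of $\zeta$ has relative entropy at most $(K+o(1))a$. Talagrand's inequality ([20], and [13] in infinite dimension) yields a coupling $\zeta=\zeta^0+u$, in which $\zeta^0$ has the original law and half the squared Cameron–Martin norm of $u$ has mean at most $(K+o(1))a$. The covariance of $\zeta^0$ is at most $g$. Hence $u$ lies in the Cameron–Martin space of $g$, and

$$E[\mathcal E_{\mathbb Z^d}(u)]\le(K+o(1))a,\qquad\text{where }\ \mathcal E_{\mathbb Z^d}(u)=\tfrac12\sum_{\{x,y\}:x\sim y}(u(x)-u(y))^2.$$

Set $\tilde u_N(y)=u(\lfloor Ny\rfloor)/h$. The discrete Sobolev inequality, and the translation estimate in the proof of Proposition 5.6 of [16], give

$$\|\tilde u_N\|^2_{2d/(d-2)}\le c\,\frac{\mathcal E_{\mathbb Z^d}(u)}a,\qquad\|\tilde u_N(\cdot+z)-\tilde u_N\|_2^2\le c\,|z|\Big(|z|+\frac1N\Big)\frac{\mathcal E_{\mathbb Z^d}(u)}a.$$

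Thus $\tilde u_N$ is tight in $L^2_{\rm loc}$. The squared $L^2$-norms of its difference quotients with step $1/N$ in the $d$ coordinate directions add up to $2\mathcal E_{\mathbb Z^d}(u)/a$. By weak lower semi-continuity and Fatou's lemma, any limit in law $f$ belongs to $\dot H^1$ and satisfies $E[\mathcal E(f)]\le K$.

Now fix $Q$ and a continuous function $w$. The variable $[F(\zeta^0+hw(\cdot/N))](Q)$ has mean tending to $\int_Q\Theta(w)$. By the Gaussian Poincaré inequality, its variance is at most

$$c\,(hN^d)^{-2}\sum_{x,y\in NQ}g(x,y)\le c(Q)/a.$$

This variable differs from $[F(\zeta^0+u)](Q)$ by at most $c\|\tilde u_N-w\|_{L^1(Q')}+o(1)$, where $Q'$ is a fixed bounded neighborhood of $Q$. By tightness, $\tilde u_N$ lies with probability close to one in a compact subset of $L^1(Q')$. Such a set has arbitrarily fine finite nets of continuous functions. It follows that $[F(\zeta)](Q)-\int_Q\Theta(\tilde u_N)\to0$ in probability.

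Finally, $[\zeta^0](Q)$ has variance at most $c(Q)/a$, so $[\zeta](Q)-\int_Q\tilde u_N\to0$ in probability as well. ∎

## 3. Laplace functional of the tilted field and a cloud of paths

In this section we sample points from the clusters of a tilted field. A computation of Laplace functionals identifies these points with the endpoints of independent paths.

We fix $\Lambda=[-R,R)^d$, with $R\ge1$ an integer. In Sections 3 and 4, constants may depend on $R$. Put $\nu=hN^{-2}1_{N\Lambda\cap\mathbb Z^d}$. For a cluster $C$ and a bounded set $A\subset\mathbb R^d$, we define

$$m_C(A)=\frac1{hN^d}\sum_{x\in C\cap NA}|\varphi_x|,\qquad q_C=a\,m_C(\Lambda)=\sum_{x\in C}\nu(x)|\varphi_x|,\qquad w_C=\tanh(q_C)\,m_C. \tag{3.1}$$

By (1.1), $Z:=\mathbb E[\prod_C\cosh q_C]=\mathbb E[e^{\langle\nu,\varphi\rangle}]=e^{\langle\nu,g\nu\rangle/2}$, and $\langle\nu,g\nu\rangle\le ca$.

Let $\mathbb P^\nu$ be the law of the following pair $(|\varphi|,\mathcal X)$. The field $|\varphi|$ has density $Z^{-1}\prod_C\cosh q_C$ with respect to its law under $\mathbb P$. Given $|\varphi|$, the multiset $\mathcal X$ of *marks* is sampled independently in each cluster, as a Poisson process of intensity $\nu|\varphi|$ conditioned to have an even number of points. Since $\cosh\ge1$,

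$$\mathbb P[E]\le e^{ca}\,\mathbb P^\nu[E]\quad\text{for every event }E\text{ depending only on }|\varphi|. \tag{3.2}$$

For $A\subseteq\Lambda$, the number of marks in $C\cap NA$ has conditional logarithmic Laplace transform

$$s\mapsto\log\cosh\big(q_C+(e^s-1)\,a\,m_C(A)\big)-\log\cosh q_C.$$

We differentiate twice at $0$ and use $q/\cosh^2q\le\tanh q$. This shows that, given $|\varphi|$,

$$\text{this number has mean }a\,w_C(A)\text{ and variance at most }2a\,w_C(A). \tag{3.3}$$

We extend $g$ to $\widetilde{\mathbb Z}^d$ as the covariance of $\varphi$, and normalize the local times $\ell^z_t$ of $X$ by $E_x[\ell^z_\infty]=g(x,z)$. Let

$$P_{x,y}=E_x\Big[\int_0^\infty\delta_{X[0,t]}\,d\ell_t^y\Big].$$

This measure on paths from $x$ to $y$ has mass $g(x,y)$, and its image under time reversal is $P_{y,x}$. We consider a Poisson process of paths $\gamma_1,\dots,\gamma_n$ with intensity $\frac12\sum_{x,y}\nu(x)\nu(y)P_{x,y}$, together with an independent loop soup as in (1.3). Thus $n$ is a Poisson variable with mean at most $ca$.

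Let $L$ be the sum of the occupation field of the loops and the local times of the paths. By the Ray–Knight theorem, as for the loops in [17], the set where a given path has positive local time is connected and contains all the vertices it visits. So each path belongs to one component of $\{L>0\}$. That component also contains every cluster of loops that has a vertex on the path.

**Proposition 3.1.** *The pair formed by $\sqrt{2L}$ and the multiset of the $2n$ endpoints of the paths has law $\mathbb P^\nu$.*

*Proof.* Let $V$ be a finite non-negative combination of Dirac masses on $\widetilde{\mathbb Z}^d$, and let $u:\mathbb Z^d\to[0,1]$. By the Feynman–Kac formula, $g_V(x,y)=\int e^{-\langle V,\ell\rangle}dP_{x,y}$ is the Green function of the Schrödinger operator with potential $V$. It is also the covariance of $\varphi$ under the normalized weight $e^{-\langle V,\varphi^2\rangle/2}$. The exponential formula for Poisson processes and (1.3) give

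$$E\Big[e^{-\langle V,L\rangle}\prod_{x\text{ endpoint}}u(x)\Big]=Z^{-1}\,\mathbb E\big[e^{-\langle V,\varphi^2\rangle/2}\big]\,e^{\langle u\nu,\,g_V(u\nu)\rangle/2}=Z^{-1}\,\mathbb E\big[e^{-\langle V,\varphi^2\rangle/2+\langle u\nu,\varphi\rangle}\big].$$

Averaging over the signs turns $e^{\langle u\nu,\varphi\rangle}$ into $\prod_C\cosh\langle u\nu,|\varphi|1_C\rangle$. This product equals $\prod_C\cosh q_C$ times the conditional expectation of $\prod_{x\in\mathcal X}u(x)$. The right-hand side is therefore $\mathbb E^\nu[e^{-\langle V,\varphi^2\rangle/2}\prod_{x\in\mathcal X}u(x)]$. These transforms determine the joint law. ∎

Given $n$, we label the paths so that they are i.i.d. We write $x_i$ for the starting point of $\gamma_i$.

**Lemma 3.2.** *For large $N$, the law of $x_i$ gives mass at most $cN^{-d}$ to each vertex. For $S\subseteq\mathbb Z^d$ and $\rho\ge1$,*

$$P[\gamma_i\text{ does not visit }S\mid x_i=x]\le c\,P_x[T_{x,\rho}<H_S]+c\,(\rho/N)^2. \tag{3.4}$$

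*Proof.* One has $g\nu\le c'h$ everywhere, and $g\nu\ge ch$ on $N\Lambda$. The law of $x_i$ is proportional to $\nu\cdot g\nu$, which gives the first claim.

Given $x_i=x$, the path has law $\sum_y\nu(y)P_{x,y}/g\nu(x)$. In the numerator, the paths that end before $T_{x,\rho}$ have mass at most $\sum_{y\in B(x,\rho)}\nu(y)g(x,y)\le ch\rho^2/N^2$. By the strong Markov property, the remaining paths that avoid $S$ have mass at most $P_x[T_{x,\rho}<H_S]\sup g\nu$. ∎

## 4. Segregation of large clusters

We now come to the central estimate. We prove it first for the paths, and then transfer it to the clusters and to limit profiles.

For two non-negative functions $\alpha,\beta$ on $\mathcal D$, the *overlap* at level $l$ is

$$\operatorname{Ov}_l(\alpha,\beta)=\sum_{Q\in\mathcal D_l,\ Q\subseteq\Lambda}\min\{\alpha(Q),\beta(Q)\}. \tag{4.1}$$

When $\alpha$ and $\beta$ are measures, it is non-increasing in $l$.

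A coloring of the paths in red and blue is *proper* if no component of $\{L>0\}$ contains paths of both colors. Its overlap is the overlap of the counting measures of the red and of the blue points $x_i/N$.

**Proposition 4.1** ($K,\eta>0$). *There is $j$ such that, for large $N$, the probability that some proper coloring has overlap at least $\eta a$ at level $j$ is at most $e^{-Ka}$.*

*Proof.* Choose $A$ so that $P[n>Aa]\le e^{-(K+1)a}$, and condition on a value $n\le Aa$.

*Step 1: most paths carry a cluster of large capacity.* Let $r=\delta Na^{-1/d}$, with $\delta>0$ to be chosen. By (0.1), $r\to\infty$ and $r/N\to0$.

We call $\gamma_i$ *crowded* if $x_{i'}\in B(x_i,3r)$ for some $i'<i$. By Lemma 3.2, the number of crowded paths is dominated by a binomial variable with parameters $n$ and $cA\delta^d$. A binomial variable with parameters $n$ and $p$ is at least $t$ with probability at most $2^np^t$. We can thus fix $\delta$ so that fewer than $\eta a/4$ paths are crowded, except with probability $e^{-(K+1)a}$.

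We call $\gamma_i$ *sticky* if it visits a vertex of a cluster of the loops contained in $B(x_i,r)$ whose capacity is at least $\kappa r^{d-2}$. We claim that, given $x_i$, the probability of not being sticky can be made arbitrarily small, uniformly in large $N$, by taking $\kappa$ small.

To see this, let $s_l=2^{-l}r$ for $1\le l\le l_0$, and place a ball of radius $s_l/8$ inside $B(x_i,s_l)\setminus B(x_i,s_l/2)$. These balls are disjoint. By Lemma 1.1, independently and with probability at least $c_0$ each, the loops inside the $l$-th ball have a cluster of capacity at least $cs_l^{d-2}$. When $l_0$ is large, this happens for at least $c_0l_0/2$ values of $l$ with probability close to one. In that case, (3.4) with $\rho=r$ and Lemma 1.2 show that $\gamma_i$ misses all these clusters with probability at most $c'e^{-cl_0}+o(1)$. The claim follows with $\kappa=c\,2^{-l_0(d-2)}$.

The balls $B(x_i,r)$ of the paths that are not crowded are disjoint. Given the starting points, these paths are therefore sticky independently of each other. We call a path *useful* if it is sticky and not crowded. By the binomial bound, we can fix $\kappa$ so that

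$$P[\text{at least }\eta a/2\text{ paths are not useful}]\le2e^{-(K+1)a}. \tag{4.2}$$

For each useful path, we select a cluster as in the definition of stickiness, and denote its vertex set by $S_i\subseteq B(x_i,r)$.

*Step 2: the blue paths face an opaque set.* Let $j>j_0\ge 1$ be integers, to be chosen. Fix one of the $2^n$ colorings of the indices. Condition on all starting points, on the loops, and on the red paths. This determines the union $S$ of the sets $S_i$ over the useful red paths. The blue paths remain independent. If the coloring is proper, none of them visits $S$.

Assume that fewer than $\eta a/2$ red paths are not useful, and that the overlap at level $j$ is at least $\eta a$. Then the useful red points and the blue points have overlap at least $\eta a/2$ at every level $l\le j$.

Call $Q\in\mathcal D_l$ *rich* if the number $n_Q$ of useful red starting points in $NQ$ is at least $\eta a\,2^{-ld}/(4|\Lambda|)$. The cubes that are not rich contribute at most $\eta a/4$ to the overlap. So, for each $l\le j$, at least $\eta a/4$ blue points lie in rich cubes of level $l$. We sum over $j_0<l\le j$ and use $n\le Aa$. This shows that

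$$\text{at least }\frac{\eta a}8\text{ blue points lie in rich cubes for at least }\frac{\eta(j-j_0)}{8A}\text{ levels }l\in(j_0,j]. \tag{4.3}$$

Let $Q$ be rich at level $l\le j$, and put $s=2^{-l}N$. For large $N$ we have $s\ge r$. Also $n_Q\ge\eta\delta^d(s/r)^d/(4|\Lambda|)$. Consider the sum of the normalized equilibrium measures of the $n_Q$ corresponding sets $S_i$. It has mass $n_Q$. Since the points $x_i$ are $3r$-separated, its energy is at most

$$n_Q\big(\kappa^{-1}r^{2-d}+c\,s^2r^{-d}\big).$$

Consequently, for every vertex $x\in NQ$,

$$\operatorname{cap}(S\cap B(x,2s))\ge c(\kappa)\,n_Q\,r^ds^{-2}\ge\kappa'(2s)^{d-2}, \tag{4.4}$$

where $\kappa'>0$ does not depend on $j_0$ or $j$.

We apply (3.4) and Lemma 1.2 with $\rho=2^{-j_0}N$. Each blue path counted in (4.3) avoids $S$ with probability at most

$$p=c'(\kappa')\exp\{-c(\kappa')\,\eta(j-j_0)/(8A)\}+c\,4^{-j_0}.$$

Taking $j_0$ large, and then $j$ large, we ensure that $2^Ap^{\eta/8}\le e^{-(K+1)}$. The sum over all colorings is then at most $2^np^{\eta a/8}\le e^{-(K+1)a}$. Together with (4.2), this proves the proposition. ∎

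For a family $\mathcal R$ of clusters we write $w_{\mathcal R}=\sum_{C\in\mathcal R}w_C$, and $w$ for the sum over all clusters.

**Theorem 4.2** ($K,\eta>0$). *There are $A$ and $j$ such that, for large $N$, the following holds with $\mathbb P$-probability at least $1-e^{-Ka}$:*

$$w(\Lambda)\le A,\quad\text{and}\quad\operatorname{Ov}_j(w_{\mathcal R},w_{\mathcal B})\le\eta\ \text{ for every partition }(\mathcal R,\mathcal B)\text{ of the clusters.} \tag{4.5}$$

*Proof.* By (3.2), and since $K$ is arbitrary, it suffices to prove this under $\mathbb P^\nu$. We realize $\mathbb P^\nu$ as in Proposition 3.1.

On $\{w(\Lambda)>A\}$, Chebyshev's inequality and (3.3) show that $2n=|\mathcal X|\ge Aa/2$ with conditional probability at least $\frac12$, for large $N$. Hence $\mathbb P^\nu[w(\Lambda)>A]\le2P[n\ge Aa/4]$. This is at most $e^{-(K+1)a}$ for a suitable $A$.

Choose $j$ from Proposition 4.1, applied with $K+1$ and $\eta/3$. Suppose that $w(\Lambda)\le A$ and that some partition violates (4.5). Select such a partition as a function of $L$, and give each path the color of its cluster. This coloring is proper.

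By (3.3), with conditional probability tending to one, $n\le Aa$ and, for each of the finitely many cubes $Q\subseteq\Lambda$ of level $j$, the numbers of red and blue marks in $NQ$ are $a\,w_{\mathcal R}(Q)+o(a)$ and $a\,w_{\mathcal B}(Q)+o(a)$.

Given the loops and the unoriented paths, the orientations of the paths are independent and fair, and they do not affect $L$. The number of starting points of a given color in $NQ$ thus has conditional mean equal to half the corresponding number of marks, and conditional variance at most $n$.

It follows that, for large $N$, the coloring has overlap at least $\eta a/3$ with probability at least $\frac12$ given $L$. So the event under consideration has probability at most $2e^{-(K+1)a}$. ∎

The next corollary is the only result of this section that we use later.

**Corollary 4.3.** *Let $\psi$ and $\psi'$ be admissible sequences on a common space, with $|\psi|=|\psi'|$ on $\widetilde{\mathbb Z}^d$. Then any joint limit profiles $f,f'$ satisfy $|f|=|f'|$ a.e., almost surely.*

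*Proof.* Call a cluster *light* if $q_C\le1$. We first show that, for $\delta>0$ and $Q\in\mathcal D$ with $Q\subseteq\Lambda$,

$$\lim_N\frac1a\log\mathbb P\Big[\Big|\sum_{C\text{ light}}\sigma_Cm_C(Q)\Big|>\delta\Big]=-\infty. \tag{4.6}$$

Fix $K,\eta$, and assume that (4.5) holds. Assign the light clusters independently and uniformly to $\mathcal R$ or $\mathcal B$, and put all other clusters in $\mathcal R$. A light cluster has $w_C(\Lambda)\le1/a$. So for each cube $Q'\subseteq\Lambda$ of level $j$, the variable $w_{\mathcal B}(Q')$ has mean $\frac12\sum_{C\text{ light}}w_C(Q')$ and variance at most $A/a$. Some assignment therefore has overlap at least $\frac12\sum_{C\text{ light}}w_C(\Lambda)-o(1)$.

By (4.5), we get $\sum_{C\text{ light}}w_C(\Lambda)\le3\eta$ for large $N$. As $q\le\tanh q/\tanh1$ on $[0,1]$, this implies

$$\sum_{C\text{ light}}m_C(\Lambda)^2\le4\eta/a.$$

By (1.1) and Hoeffding's inequality, the probability in (4.6) is at most $e^{-Ka}+2e^{-\delta^2a/(8\eta)}$. Since $K$ and $\eta$ are arbitrary, (4.6) follows.

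The fields $\psi$ and $\psi'$ have the same clusters. Let $\mathcal R$ consist of those on which their signs agree, and $\mathcal B$ of the others. By admissibility and (4.6), the light clusters contribute $o(1)$ in probability to both $[\psi](Q)$ and $[\psi'](Q)$. For the other clusters, $m_C\le w_C/\tanh1$. Hence

$$|[\psi+\psi'](Q)|\le3w_{\mathcal R}(Q)+o(1),\qquad|[\psi-\psi'](Q)|\le3w_{\mathcal B}(Q)+o(1).$$

For $K$ large, (4.5) holds for $\psi$ with probability tending to one. Passing to the limit, we find that a.s., for all $l\ge j$,

$$\sum_{Q\in\mathcal D_l,\ Q\subseteq\Lambda}\min\Big\{\Big|\int_Q(f+f')\Big|,\ \Big|\int_Q(f-f')\Big|\Big\}\le3\eta.$$

Dyadic averages converge in $L^1(\Lambda)$, so $\int_\Lambda\min\{|f+f'|,|f-f'|\}\le3\eta$. It remains to let $\eta\to0$ and $R\to\infty$. ∎

## 5. Large deviations for the profiles of critical clusters

We now prove (0.5). Both bounds use the following observation. Let $C$ be a cluster selected as a function of $|\psi|$, and let $\psi'$ be obtained from $\psi$ by changing the sign on $C$. By (1.1), this operation preserves $\mathbb P$, so $\psi'$ is $K$-admissible whenever $\psi$ is. Moreover,

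$$m_C(Q)=\frac{\sigma_C}2\big([\psi](Q)-[\psi'](Q)\big),\qquad\mu_{N,C}(Q)=\frac{\sigma_C}2\big([\operatorname{sgn}\psi](Q)-[\operatorname{sgn}\psi'](Q)\big). \tag{5.1}$$

We also note that if a sequence in $M_+$ converges to an element of $M_+$ on every cube of $\mathcal D$, then it converges vaguely.

The lower bound requires an approximation lemma.

**Lemma 5.1.** *Any segregated family $f_1,\dots,f_k$ is a limit in $\dot H^1$ of families of non-negative Lipschitz functions whose positivity sets are non-empty, bounded, connected, and have disjoint closures.*

*Proof.* After multiplication by a cut-off function, we may assume that the $f_i$ have compact support. The functions $F_i=f_i-\sum_{j\ne i}f_j$ satisfy $(F_i)_+=f_i$, and $F_i+F_j\le0$ for $i\ne j$. If $\rho_\varepsilon$ is a mollifier, the Lipschitz functions $(F_i*\rho_\varepsilon-\varepsilon)_+$ thus have disjoint compact supports. They converge to $f_i$ as $\varepsilon\to0$, so we may replace $f_i$ by them.

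Choose disjoint non-empty sets $W_i\supseteq\operatorname{supp}f_i$, each a finite union of open balls. Since $d\ge3$, there are disjoint connected sets $\Gamma_i$, each a finite union of segments, such that $\Gamma_i$ meets every component of $W_i$. Segments have zero capacity. After an arbitrarily small change in $\dot H^1$, which does not enlarge its support, we may therefore assume that the Lipschitz function $f_i\ge 0$ vanishes near $\bigcup_{j\ne i}\Gamma_j$.

Removing finitely many segments does not disconnect a connected open set. Hence there is a compact connected set $\Sigma_i$ with

$$\Gamma_i\cup\operatorname{supp}f_i\ \subseteq\ \Sigma_i\ \subseteq\ \Gamma_i\cup\Big(W_i\setminus\bigcup_{j\ne i}\Gamma_j\Big).$$

The sets $\Sigma_i$ are disjoint. Let $U_i$ be small connected open neighborhoods of them with disjoint closures. Adding a small multiple of $\operatorname{dist}(\cdot,U_i^c)$ to $f_i$ completes the construction. ∎

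**Theorem 5.2** (Lower bound, $O\subseteq M_+^k$ open).

$$\liminf_N\frac1{a_N}\log\mathbb P[E_N(O)]\ge-\inf_OJ_k. \tag{5.2}$$

*Proof.* Let $f_1,\dots,f_k$ have the properties listed in Lemma 5.1, with positivity sets $U_i$, and assume that $(\Theta(f_i)dy)_i\in O$. Put $f=\sum_if_i$. By Lemma 5.1, it suffices to bound the left-hand side of (5.2) from below by $-\mathcal E(f)=-\sum_i\mathcal E(f_i)$. Constants in this proof may depend on the $f_i$.

*The change of measure.* Let $4\delta$ be smaller than the mutual distances of the $U_i$ in the supremum norm. By (1.5), we can fix $\varepsilon\in(0,\delta)$ so that, for large $N$, a cluster joins $B(z,\varepsilon N)$ to $B(z,\delta N)^c$ with probability at most $\frac12$. Cover the $3$-neighborhood of $N\bigcup_iU_i$ by a bounded number of balls $B(z,\varepsilon N)$, and let $A_N$ be the event that none of the corresponding crossings occurs. By (1.3) and the FKG inequality for Poisson processes, $\mathbb P[A_N]\ge c$.

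For $x\in\mathbb Z^d$, let $u(x)$ be $h$ times the average of $f$ over $x/N+[0,1/N)^d$, and extend $u$ linearly along the edges. Jensen's inequality gives $\mathcal E_{\mathbb Z^d}(u)\le a\,\mathcal E(f)$. The centered variable $Y=\langle-\Delta u,\varphi\rangle$ has variance $2\mathcal E_{\mathbb Z^d}(u)$. So $A_N'=A_N\cap\{Y\le a^{3/4}\}$ has probability at least $c$ for large $N$.

Let $\psi=\varphi+u$, where $\varphi$ has law $\mathbb P[\,\cdot\mid A_N']$. By the Cameron–Martin formula, the density of the unconditioned shifted law at the point $\varphi+u$ is $\exp\{Y+\mathcal E_{\mathbb Z^d}(u)\}$. Therefore

$$\psi\text{ is }\mathcal E(f)\text{-admissible.} \tag{5.3}$$

Its only limit profile is $f$, because $[\varphi](Q)\to0$ in $\mathbb P$-probability and $\mathbb P[A_N']\ge c$. In addition, for large $N$,

$$\text{no cluster of }\psi\text{ meets two of the sets }NU_i. \tag{5.4}$$

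Indeed, $u$ vanishes outside the $2$-neighborhoods of these sets. A path in $\{\psi\ne0\}$ joining two of them would thus contain a crossing in $\{\varphi\ne0\}$ that is forbidden on $A_N$.

*Identification of the clusters.* Let $\psi'$ be any admissible sequence with $|\psi'|=|\psi|$, and let $f'$ be a limit profile of $\psi'$. By Corollary 4.3, $|f'|=f$. On the connected open set $U_i$, the ratio $f'/f$ belongs to $H^1_{\rm loc}$ and takes the values $\pm1$, so it is constant. Thus

$$f'=\sum_i\epsilon_if_i,\qquad\text{with possibly random signs }\epsilon_i. \tag{5.5}$$

Choose cubes $Q_i\in\mathcal D$ contained in $U_i$, and put $b_i=\int_{Q_i}f>0$. We first apply (5.5) to the field obtained from $\psi$ by resampling all the signs. This field is admissible, since its density is the conditional expectation of the density of $\psi$ given the absolute value. We find that, with independent fair signs $\sigma'_C$,

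$$\Big|\sum_C\sigma_C'\,m_C(Q_i)\Big|\longrightarrow b_i\quad\text{in probability.} \tag{5.6}$$

There is a numerical constant $c_2>0$ with the following property. If a sum $S$ of independent fair signs has all its coefficients in $[0,c_2b]$, then $P[\,||S|-b|\le c_2b\,]\le\frac12$. This follows from Chebyshev's inequality when the standard deviation of $S$ is at most $b/4$, and from the Berry–Esseen theorem otherwise.

Let $C_i$ be the cluster maximizing $m_C(Q_i)$, with ties broken by a fixed rule. By (5.6), $m_{C_i}(Q_i)\ge c_2b_i$ with probability tending to one. By (5.4), the clusters $C_i$ are distinct, and $m_{C_i}(Q_j)=0$ for $j\ne i$.

Now apply (5.5) to the field obtained by flipping only $C_i$. The first identity in (5.1) forces $\epsilon_i=-1$, and $\epsilon_j=1$ for $j\ne i$. The second identity and Proposition 2.1 then show that $\mu_{N,C_i}\to\Theta(f_i)\,dy$ in probability.

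So $E_N(O)$ occurs for $\psi$ with probability tending to one. By (5.3), $\mathbb P[E_N(O)]\ge e^{-(\mathcal E(f)+o(1))a}$. ∎

**Theorem 5.3** (Upper bound, $F\subseteq M_+^k$ closed).

$$\limsup_N\frac1{a_N}\log\mathbb P[E_N(F)]\le-\inf_FJ_k. \tag{5.7}$$

*Proof.* We may assume that the left-hand side equals $-K>-\infty$, and pass to a subsequence along which it is a limit. A field $\psi$ with law $\mathbb P[\,\cdot\mid E_N(F)]$ is then $K$-admissible.

The event $E_N(F)$ depends only on the absolute value of the field. We select clusters $C_1,\dots,C_k$ that realize it, as a function of $|\psi|$. For $\tau\in\{-1,1\}^k$, let $\psi^\tau$ be obtained by multiplying $\psi$ by $\tau_i$ on $C_i$. These fields are all $K$-admissible. Along a further subsequence they have joint limit profiles $f^\tau$, with $E[\mathcal E(f^\tau)]\le K$. We may assume that the signs $\sigma_{C_i}$ converge jointly with them, to limits $\sigma_i$.

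The field $\psi^\tau$ is an affine function of $\tau$. By (5.1), we therefore have

$$f^\tau=f_0+\sum_{i=1}^k\tau_i\sigma_if_i,$$

where $f_0,\dots,f_k\in\dot H^1$, and $f_i\,dy$ is the limit of $m_{C_i}$ for $i\ge1$. In particular $f_i\ge0$ for $i\ge1$.

By Corollary 4.3, $(f^\tau)^2$ does not depend on $\tau$. The coefficients of $\tau_i$ and of $\tau_i\tau_j$ in its expansion must vanish. Thus $f_if_j=0$ a.e. for $0\le i<j\le k$.

Flipping $C_i$ hence changes the sign of the limit profile on $\{f_i>0\}$, where that profile equals $\sigma_if_i$, and leaves it unchanged elsewhere. Since $\Theta$ is odd, (5.1) and Proposition 2.1 show that $(\mu_{N,C_i})_i$ converges in law to $(\Theta(f_i)dy)_i$. As $F$ is closed, this limit a.s. belongs to $F$. Averaging over $\tau$, we obtain

$$\inf_FJ_k\le E\Big[\sum_{i=1}^k\mathcal E(f_i)\Big]\le E\Big[2^{-k}\sum_\tau\mathcal E(f^\tau)\Big]\le K.\qquad∎$$

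**Theorem 5.4** (Large deviation principle, $d\in\{3,4,5\}$, $k\ge1$). *Under (0.1), the function $J_k$ has compact level sets, and the bounds (0.5) hold.*

*Proof.* The bounds are Theorems 5.2 and 5.3. A sequence of segregated families with bounded energy has a subsequence that converges weakly in $\dot H^1$ and strongly in $L^2_{\rm loc}$. The limit is segregated, the associated measures converge vaguely, and the energy is lower semi-continuous. So the level sets are compact. ∎

## 6. An application to the volumes of the largest clusters

We conclude with the tail asymptotics and the shape theorem announced in the introduction. The set $D$ and the variables $M_{N,k}$ are as above (0.6). Let $G$ be the Green operator of the negative Laplacian on $\mathbb R^d$, and set

$$T(D)=\int_DG1_D\,dy, \tag{6.1}$$

$$\lambda_k(D)=\inf\Big\{\sum_{i=1}^k\int_{\mathbb R^d}|\nabla f_i|^2:\ f_1,\dots,f_k\text{ segregated},\ \int_Df_i=1\text{ for all }i\Big\}. \tag{6.2}$$

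**Theorem 6.1** ($k\ge1$). *If $N^{(d+2)/2}\ll V_N\ll N^d$, then (0.6) holds, and $\lambda_1(D)=1/T(D)$. For $0<v<|D|/k$,*

$$\lim_N\frac1{N^{d-2}}\log\mathbb P[M_{N,k}\ge vN^d]=-\inf\Big\{\sum_{i=1}^k\mathcal E(f_i):\ f_1,\dots,f_k\text{ segregated},\ \int_D\theta(f_i)\ge v\text{ for all }i\Big\}. \tag{6.3}$$

*Proof.* Under (0.1) and for $v>0$, the event $\{M_{N,k}\ge vh_NN^d\}$ equals $E_N(F)$, where $F=\{\mu_i(D)\ge v\text{ for all }i\}$ is closed. It contains $E_N(O)$, where $O=\{\mu_i(\mathring D)>v\text{ for all }i\}$ is open.

If a segregated family $(f_i)$ gives an element of $F$, then $((1+\varepsilon)f_i)$ gives an element of $O$, because $\Theta$ is strictly increasing and $|\partial D|=0$. Thus $\inf_OJ_k=\inf_FJ_k$, and Theorem 5.4 identifies the limit.

The choice $h_N\equiv1$ yields (6.3). The choice $h_N=V_N/N^d$, $v=1$ gives $a_N=V_N^2/N^{d+2}$ and, by (0.3), $\inf_FJ_k=\frac12\cdot\frac{\pi g_0}2\,\lambda_k(D)$. This is (0.6). Finally, for $f\in\dot H^1$,

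$$\int_Df=\int\nabla f\cdot\nabla G1_D\le\|\nabla f\|_2\,T(D)^{1/2}, \tag{6.4}$$

with equality exactly when $f$ is a non-negative multiple of $G1_D$. Hence $\lambda_1(D)=1/T(D)$. ∎

For the Euclidean unit ball of $\mathbb R^3$ one has $T(D)=8\pi/15$, which gives (0.7).

**Theorem 6.2** ($N^{(d+2)/2}\ll V_N\ll N^d$). *Let $C^*$ be a cluster maximizing $|C\cap ND|$. Under $\mathbb P[\,\cdot\mid M_{N,1}\ge V_N]$,*

$$\frac1{V_N}\sum_{x\in C^*}\delta_{x/N}\longrightarrow\frac{G1_D}{T(D)}\,dy\qquad\text{vaguely, in probability.} \tag{6.5}$$

*Proof.* Take $h_N=V_N/N^d$ and $F=\{\mu(D)\ge1\}$. By (6.4), the right-hand side of (6.5) is the unique minimizer of $J_1$ on $F$. Let $\mathcal U$ be an open neighborhood of it. Since $J_1$ has compact level sets, $\inf_{F\setminus\mathcal U}J_1>\inf_FJ_1$. Theorems 5.3 and 6.1 now give $\mathbb P[E_N(F\setminus\mathcal U)]/\mathbb P[E_N(F)]\to0$. ∎

**Remark 6.3.**

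1) Theorems 5.4, 6.1 and 6.2 remain true if one considers only the components of $\{\varphi>0\}$. Indeed, by (1.1), any $k$ distinct clusters selected from $|\varphi|$ are all positive with probability $2^{-k}$.

2) As $V_N$ is arbitrary in (0.6), the estimate is uniform. For each $\varepsilon>0$ there is $t_0$ such that, for all $N$ and all $t_0\le t\le N^{(d-2)/2}/t_0$,

$$\Big|\frac1{t^2}\log\mathbb P[M_{N,k}\ge tN^{(d+2)/2}]+\frac{\pi g_0}4\lambda_k(D)\Big|\le\varepsilon.$$

In particular, every subsequential limit in law of $M_{N,k}/N^{(d+2)/2}$ has upper tail $\exp\{-(\frac{\pi g_0}4\lambda_k(D)+o(1))t^2\}$ as $t\to\infty$.

3) One has $c(D)k^{2+2/d}\le\lambda_k(D)\le c'(D)k^{2+2/d}$. For the upper bound, use $k$ disjoint cubes in $D$ with side of order $k^{-1/d}$. For the lower bound, the Hölder and Sobolev inequalities give $\int|\nabla f_i|^2\ge c\,|\{f_i>0\}\cap D|^{-(d+2)/d}$, and one concludes by convexity. Thus, for large $k$, producing $k$ clusters of volume $V_N$ is much more costly than producing one cluster of volume $kV_N$, whose cost is proportional to $k^2$.

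4) We have not treated $d\ge6$, where (1.5) is not available. When $d>6$, we expect (0.5) to hold only under the stronger condition $h_NN^2\to\infty$. We also leave open the identification of the optimal partitions in (6.2) for $k\ge2$.
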